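\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Qa}{\mathcal{Q}}
\newcommand{\osc}{\operatorname{osc}}

\title{A Short Fluctuation Analysis of\\ Backward Feynman-Kac Particle Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Del Moral, Doucet and Singh
on the backward particle approximation of Feynman-Kac path measures: the
central limit theorem and the non asymptotic $\LL_r$ bounds. The random
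denominator of a particle backward kernel is the density of the law from which
the next population is sampled. Once the two are cancelled, the main step of
the central limit theorem follows from unbiasedness and dominated convergence.

The argument needs no pointwise estimate of the backward kernels and no bound on
the transition densities, so the regularity condition of the original theorem
can be dropped. The $\LL_r$ bounds follow from the same identity, with smaller
stability constants.
\end{abstract}

\section{Introduction}

Consider a Markov chain with initial law $\eta_0$ and transitions $M_n$ on
measurable spaces $E_n$, together with potential functions $G_n:E_n\to(0,1]$.
Put $Q_n(x,dy)=G_{n-1}(x)M_n(x,dy)$. The Feynman-Kac measures on the path space
$E_{[0,n]}=E_0\times\dots\times E_n$ are
\begin{equation}\label{defQ}
\Gamma_n(dx_{0:n})=\eta_0(dx_0)\prod_{p=1}^n Q_p(x_{p-1},dx_p)
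\qquad\text{and}\qquad \QQ_n=\Gamma_n/\Gamma_n(1).
\end{equation}
Smoothing distributions in hidden Markov models and laws of particles
conditioned to survive are of this form; see~\cite{fk}. When the $M_n$ have
densities, $\QQ_n$ is the law of a Markov chain running backward in time.
Estimating the transitions of that chain with a system of $N$ particles gives a
measure $\QQ_n^N$, known in statistics as the forward filtering backward
smoothing estimator. Del Moral, Doucet and Singh~\cite{dds} proved a central
limit theorem for $\QQ^N_n$ and non asymptotic bounds on its error (their
Theorems~3.1 and~3.2). This article gives a simpler proof of these results.

The error of the estimator is a sum of local sampling errors, evaluated at
random functions built from the particle backward kernels. The difficulty in the
central limit theorem is to replace these functions by their limits. They are
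ratios with random denominators, and they have to be controlled under a sampling
law which is also random. The proofs known to us take two steps: they show that
the ratios converge pointwise, and then they transfer this convergence to the
random law. In~\cite{dds} the first step rests on a telescoping expansion of
products of backward kernels (Lemmas~4.3 and~6.1 and Proposition~6.2 there), and
both steps use bounds on the densities. Jasra~\cite{jasra} follows the same plan
under drift conditions, with a uniform integrability estimate for the second
step. Douc, Garivier, Moulines and Olsson~\cite{dgmo}, who treat general
auxiliary particle filters with bounded densities, combine deviation
inequalities for ratios, a generalized dominated convergence theorem and a limit
theorem for triangular arrays. Their transfer step is isolated
in~\cite[Lemma~14]{paris}.

We need neither step. The random denominator is the density of the random
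sampling law, so the two cancel. What remains is the error of the unnormalized
estimator at the previous time, integrated against a fixed measure. That
estimator is unbiased, which supplies a dominating function, and the ordinary
dominated convergence theorem applies. This is Proposition~\ref{key}. Its proof
takes a few lines and uses no bound on the densities. To our knowledge this
argument is new for backward particle models, although passing from pointwise to
$\LL_1$ convergence in this way is familiar in density estimation~\cite{dg}.

The other ingredients are known, and we prove them here. The Bayes formula
\eqref{bayesN}, the martingale decomposition \eqref{mart} and the telescoping sum
behind \eqref{tele} are in~\cite{dds}. Lemma~\ref{local} is the central limit
theorem for local sampling errors~\cite{dm,fk}, which we prove by the usual
conditioning of characteristic functions, as in~\cite{chopin}. Lemma~\ref{BG} is
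a form of the standard Lipschitz estimate for Boltzmann-Gibbs
transformations~\cite{fk}. Apart from textbook probability, we quote only
Hoeffding's lemma~\cite{hoeffding}: a centered variable $Z$ with values in an
interval of length $\ell$ satisfies $\EE(e^{tZ})\le e^{t^2\ell^2/8}$ for all real $t$.

Section~\ref{models} describes the models and section~\ref{results} states the
results. Section~\ref{onestep} contains the identity on which both theorems
rest. Their proofs are in sections~\ref{fluct} and~\ref{nonasymp}, which can be
read independently of each other.

We close with some notation. The space of bounded measurable functions on $E$ is
$\Ba(E)$, with uniform norm $\|f\|$ and oscillation $\osc(f)=\sup f-\inf f$. A
function of some of the coordinates of a path is also regarded as a function of
the whole path. Kernels act on functions to their right and on measures to their
left. For a positive bounded function $g$ and a probability measure $\mu$ we
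write $\Psi_g(\mu)(f)=\mu(gf)/\mu(g)$. The Dobrushin coefficient of a Markov
kernel $M$ is $\beta(M)=\sup\{\osc(Mf):\osc(f)\le1\}$. Finally,
$\|Y\|_r=\EE(|Y|^r)^{1/r}$. As in~\cite{dds}, outer expectation is used when $Y$
is a supremum that may not be measurable.

\section{Description of the models}\label{models}

Let $\gamma_n$ and $\eta_n$ be the marginals of $\Gamma_n$ and $\QQ_n$ at time
$n$. By \eqref{defQ},
\[
\eta_n=\Phi_n(\eta_{n-1})\quad\text{with}\quad
\Phi_n(\eta)=\frac{\eta Q_n}{\eta(G_{n-1})},
\qquad\text{and}\qquad \gamma_n(1)=\prod_{p<n}\eta_p(G_p).
\]
Choose Markov kernels $K_{n,\eta}$ such that $\eta K_{n,\eta}=\Phi_n(\eta)$. The
particles $\xi_0^1,\dots,\xi_0^N$ are independent with law $\eta_0$. Given the
$\sigma$-field $\Fa^N_{n-1}$ generated by the particles up to time $n-1$, the
particles $\xi_n^1,\dots,\xi_n^N$ are independent with laws
$K_{n,\eta^N_{n-1}}(\xi^i_{n-1},\cdot)$, where
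$\eta_n^N=N^{-1}\sum_i\delta_{\xi_n^i}$. The average of these laws and the local
sampling error are
\[
\mu_n^N=\Phi_n(\eta^N_{n-1})\qquad\text{and}\qquad
V_n^N=\sqrt N\,(\eta_n^N-\mu_n^N),
\]
with $\mu_0^N=\eta_0$ and $\Fa^N_{-1}$ trivial. Let $u$ be a bounded function on
$E_n$, possibly depending on the particles up to time $n-1$. Given
$\Fa^N_{n-1}$, the variable $V_n^N(u)$ is a sum of $N$ independent centered
terms, each lying in an interval of length $\osc(u)/\sqrt N$. Hence it is
conditionally centered, and
\begin{equation}\label{sampling}
\EE\big(V_n^N(u)^2\mid\Fa^N_{n-1}\big)\le\mu_n^N(u^2),\qquad
\EE\big(e^{tV_n^N(u)}\mid\Fa^N_{n-1}\big)\le e^{t^2\osc(u)^2/8}.
\end{equation}

We denote by $(V_n)_{n\ge0}$ independent centered Gaussian fields, linear in
$f\in\Ba(E_n)$, whose variances are $\sigma_0^2(f)=\eta_0(f^2)-\eta_0(f)^2$ and
\[
\sigma_n^2(f)=\eta_n(f^2)-\eta_{n-1}\big((K_{n,\eta_{n-1}}f)^2\big),\qquad n\ge1.
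\]
To identify them as the limits of the $V_n^N$ we use the following continuity
property: for all $n\ge1$ and $f\in\Ba(E_n)$,
\[
(K)\qquad \eta^N_{n-1}\big(|K_{n,\eta^N_{n-1}}f-K_{n,\eta_{n-1}}f|\big)
\longrightarrow0\quad\text{in probability as }N\to\infty.
\]
It is automatic for the selection-mutation algorithm of~\cite{dds}, in which
\[
K_{n,\eta}(x,\cdot)=\epsilon_{n-1}G_{n-1}(x)\,M_n(x,\cdot)
+\big(1-\epsilon_{n-1}G_{n-1}(x)\big)\,\Phi_n(\eta)
\]
with $0\le\epsilon_{n-1}G_{n-1}\le1$. Indeed, the difference in $(K)$ is then at
most $|\mu_n^N(f)-\eta_n(f)|$, which tends to $0$ by \eqref{lln} below. If
$\epsilon_{n-1}$ is replaced by a value $\epsilon^N_{n-1}$ depending on the
population, this bound increases by at most
$2\|f\|\,|\epsilon^N_{n-1}-\epsilon_{n-1}|$, so $(K)$ still holds when
$\epsilon^N_{n-1}\to\epsilon_{n-1}$ in probability.

Throughout the article we make the standing assumption of~\cite{dds}:
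\[
(H)\qquad M_n(x,dy)=H_n(x,y)\,\lambda_n(dy),
\]
where $H_n$ is a measurable function with values in $(0,\infty)$ and $\lambda_n$
is a measure on $E_n$, necessarily $\sigma$-finite. The backward kernels are
\begin{equation}\label{back}
M_{n,\eta}(y,dx)=\frac{\eta(dx)\,G_{n-1}(x)H_n(x,y)}
{\eta\big(G_{n-1}H_n(\cdot,y)\big)}.
\end{equation}
The denominator is positive and its $\lambda_n$-integral is at most $1$. On the
$\lambda_n$-null set where it is infinite we put $M_{n,\eta}(y,\cdot)=\eta$. This
set is empty when $\eta$ is an empirical measure. For $F\in\Ba(E_{[0,n]})$ let
\[
\Ma_n(F)(x_n)=\int F(x_{0:n})\prod_{p=1}^nM_{p,\eta_{p-1}}(x_p,dx_{p-1}),
\]
and define $\Ma_n^N$ in the same way with $\eta^N_{p-1}$ in place of
$\eta_{p-1}$. Both operators are the identity when $n=0$. Note that $\Ma^N_n$
depends only on the particles up to time $n-1$. The particle estimators are
\[
\QQ_n^N(F)=\eta_n^N(\Ma_n^NF),\qquad \Gamma_n^N=\gamma_n^N(1)\,\QQ_n^N,\qquad
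\gamma_n^N=\Big(\prod_{p<n}\eta_p^N(G_p)\Big)\,\eta_n^N.
\]
In particular $0<\gamma_n^N(1)\le1$.

\section{Statement of the results}\label{results}

For $0\le p\le n$, integrating out the future of a path gives an operator from
$\Ba(E_{[0,n]})$ to $\Ba(E_{[0,p]})$ of norm at most $1$:
\[
\Qa_{p,n}(F)(x_{0:p})=\int F(x_{0:n})\prod_{q=p+1}^nQ_q(x_{q-1},dx_q).
\]
Let $Q_{p,n}=Q_{p+1}\cdots Q_n$ and $g_{p,n}=Q_{p,n}(1)$, and set
\[
D_{p,n}=\Ma_p\Qa_{p,n},\qquad P_{p,n}(F)=\frac{D_{p,n}(F)}{g_{p,n}},\qquad
G_{p,n}=\frac{g_{p,n}}{\eta_p(g_{p,n})}.
\]
We define $D^N_{p,n}$ and $P^N_{p,n}$ likewise, with $\Ma_p^N$ in place of
$\Ma_p$. Observe that $D_{p,n}(1)=D^N_{p,n}(1)=g_{p,n}$. The first theorem
concerns the random fields
\[
W_n^{\Gamma,N}=\sqrt N\,(\Gamma_n^N-\Gamma_n)\qquad\text{and}\qquad
W_n^{\QQ,N}=\sqrt N\,(\QQ_n^N-\QQ_n).
\]

\begin{theo}\label{clt}
Assume $(H)$ and $(K)$, and fix $n\ge0$. As $N\to\infty$, the finite dimensional
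distributions of $(W_n^{\Gamma,N},W_n^{\QQ,N})$ converge to those of the centered
Gaussian fields on $\Ba(E_{[0,n]})$ given by
\[
W_n^\Gamma(F)=\sum_{p=0}^n\gamma_p(1)\,V_p(D_{p,n}F),\qquad
W_n^\QQ(F)=\sum_{p=0}^nV_p\big(G_{p,n}\,P_{p,n}(F-\QQ_n(F))\big).
\]
\end{theo}

Theorem~3.1 of~\cite{dds} has the same conclusion under the further condition
\[
(H^+)\qquad h_n^-(y)\le H_n(x,y)\le h_n^+(y),\qquad
h_n^+/h_n^-\in\LL_4(\eta_n),\qquad h_n^+\in\LL_1(\lambda_n).
\]
This condition fails for a Gaussian random walk, for instance.
Theorem~\ref{clt} covers every random walk whose increments have a positive
density, bounded or not. Property $(K)$ serves only to prove the convergence of
the fields $V_n^N$, which \cite{dds} quotes from~\cite{dm}, and it may be replaced
by that convergence.

For the second theorem, let $b_{p,n}=\sup g_{p,n}/\inf g_{p,n}\ge1$ and
$S_{p,q}(f)=Q_{p,q}(f)/g_{p,q}$. We suppose that the $b_{p,n}$ are finite, since
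otherwise the bounds are void. For $r\ge1$ define $a_r$ by
$a_r^r=\int_0^\infty2r\,t^{r-1}e^{-2t^2}dt$.

\begin{theo}\label{Lr}
Assume $(H)$. For all $N\ge1$, $n\ge0$, $r\ge1$ and $F\in\Ba(E_{[0,n]})$,
\begin{equation}\label{Lrbound}
\sqrt N\,\big\|[\QQ_n^N-\QQ_n](F)\big\|_r\le
a_r\sum_{p=0}^nb_{p,n}\,\big\|\osc(P^N_{p,n}F)\big\|_r .
\end{equation}
If $\|F\|\le1$, then $\osc(P^N_{p,n}F)\le2\beta(P^N_{p,n})$, and
$\beta(P^N_{p,n})$ is not random. If $F(x_{0:n})=\sum_{q=0}^nf_q(x_q)$ with
$\osc(f_q)\le1$, then
\begin{equation}\label{additive}
\osc(P^N_{p,n}F)\le
\sum_{0\le q<p}\beta\big(M_{p,\eta^N_{p-1}}\cdots M_{q+1,\eta_q^N}\big)
+\sum_{p\le q\le n}b_{q,n}\,\beta(S_{p,q}).
\end{equation}
\end{theo}

This is Theorem~3.2 of~\cite{dds}, with $b_{p,n}$ and $b_{q,n}$ in place of their
squares. One point of interpretation should be made explicit. The display (3.5)
of~\cite{dds} bounds a constant $c^N_{p,n}$ by a random sum like the one in
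\eqref{additive}, so that sum has to be integrated. We take its $\LL_r$ norm,
which is what the argument of \cite[section~7]{dds} yields. This norm is the
expectation when $r=1$. For every $r$ it is at most any deterministic bound on
the sum, which is how the estimate is used in~\cite{dds}. We make no claim with
the plain expectation of the sum when $r>1$.

The time uniform estimates that \cite{dds} derives from its theorem also follow.

\begin{cor}\label{uniform}
Suppose that $G_n(x)\le\delta\,G_n(x')$ and $H_n(x,y)\ge\alpha\,H_n(x,y')$ for all
$n,x,x',y,y'$, where $\delta\ge1\ge\alpha>0$. Put $\kappa=2\delta^2\alpha^{-6}$
and $\overline F_n(x_{0:n})=(n+1)^{-1}\sum_{q=0}^nf_q(x_q)$ with $\osc(f_q)\le1$.
Then for all $n\ge0$, $N\ge1$, $r\ge1$ and $\epsilon>0$,
\[
\big\|[\QQ_n^N-\QQ_n](\overline F_n)\big\|_r\le\frac{a_r\kappa}{\sqrt N},\qquad
\PP\Big(\big|[\QQ_n^N-\QQ_n](\overline F_n)\big|\ge\frac{\kappa}{\sqrt N}+\epsilon\Big)
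\le e^{-2N\epsilon^2/\kappa^2}.
\]
\end{cor}

Under strong mixing, Dubarry and Le Corff~\cite{dl} obtain a better dependence on
$n$ for additive functionals. We do not recover that refinement.

\section{A one step backward formula}\label{onestep}

For $n\ge1$, $F\in\Ba(E_{[0,n]})$ and $y\in E_n$, define a function on
$E_{[0,n-1]}$, in general unbounded, by
\[
F^y(x_{0:n-1})=G_{n-1}(x_{n-1})\,H_n(x_{n-1},y)\,F(x_{0:n-1},y).
\]
Thus $\int\lambda_n(dy)\,F^y=\Qa_{n-1,n}(F)$.

\begin{lem}\label{bayes}
The following identities hold between signed measures on $E_n$:
\begin{align}
\gamma_n^N(1)\,\mu_n^N(dy)\;\Ma_n^N(F)(y)&=\Gamma^N_{n-1}(F^y)\,\lambda_n(dy),
\label{bayesN}\\
\gamma_n(dy)\;\Ma_n(F)(y)&=\Gamma_{n-1}(F^y)\,\lambda_n(dy).\label{bayesE}
\end{align}
\end{lem}

\begin{proof}
The measure $\gamma_n^N(1)\mu_n^N=\gamma^N_{n-1}Q_n$ has $\lambda_n$-density
$\gamma^N_{n-1}(1)\,\eta^N_{n-1}(G_{n-1}H_n(\cdot,y))$. The second factor cancels
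the denominator of $M_{n,\eta^N_{n-1}}(y,\cdot)$ in \eqref{back}. So the left side
of \eqref{bayesN} has density
\[
\int\gamma^N_{n-1}(dx)\,G_{n-1}(x)H_n(x,y)\,\Ma^N_{n-1}\big(F(\cdot,y)\big)(x)
=\Gamma^N_{n-1}(F^y).
\]
The same computation gives \eqref{bayesE}, provided that
$\Gamma_{n-1}=\gamma_{n-1}\Ma_{n-1}$. This is true for $n=1$. Integrating
\eqref{bayesE} gives $\gamma_n\Ma_n=\Gamma_{n-1}\Qa_{n-1,n}=\Gamma_n$, so it is
true for all $n$ by induction.
\end{proof}

Fix $n$, and interpolate between $A_{-1}=\Gamma_n$ and $A_n=\Gamma_n^N$ with the
measures $A_p=\Gamma_p^N\Qa_{p,n}$. For $0\le p\le n$,
\begin{equation}\label{A}
A_p(F)=\gamma_p^N(1)\,\eta_p^N(D^N_{p,n}F)\qquad\text{and}\qquad
A_{p-1}(F)=\gamma_p^N(1)\,\mu_p^N(D^N_{p,n}F).
\end{equation}
The first formula is the definition of $\Gamma^N_p$. The second is \eqref{defQ}
if $p=0$. If $p\ge1$, it is the integral of \eqref{bayesN}, taken at time $p$ for
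the function $\Qa_{p,n}F$. Subtracting and summing over $p$, we get
\begin{equation}\label{mart}
W_n^{\Gamma,N}(F)=\sum_{p=0}^n\gamma_p^N(1)\,V_p^N(D^N_{p,n}F).
\end{equation}

\begin{lem}\label{L1}
If $U$ is a measurable function on $E_{[0,n]}$ with $\Gamma_n(|U|)<\infty$, then
\[
\EE\big(\Gamma_n^N(U)\big)=\Gamma_n(U)\qquad\text{and}\qquad
\lim_{N\to\infty}\EE\big|\Gamma_n^N(U)-\Gamma_n(U)\big|=0.
\]
\end{lem}

\begin{proof}
For bounded $F$, the terms of \eqref{mart} are martingale increments, with second
moments at most $\|F\|^2$ by \eqref{sampling}. Therefore $\Gamma_n^N(F)$ has mean
$\Gamma_n(F)$ and variance at most $(n+1)\|F\|^2/N$. The first assertion follows
by monotone convergence. It implies that, for every bounded $F$,
\[
\EE\big|\Gamma_n^N(U)-\Gamma_n(U)\big|\le\|F\|\sqrt{(n+1)/N}+2\,\Gamma_n(|U-F|).
\]
Bounded functions are dense in $\LL_1(\Gamma_n)$, which gives the second assertion.
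\end{proof}

Taking for $U$ a function of the last coordinate and forming ratios, we obtain,
for $f\in\Ba(E_n)$,
\begin{equation}\label{lln}
\gamma_n^N(1)\to\gamma_n(1),\qquad\eta_n^N(f)\to\eta_n(f),\qquad
\mu_n^N(f)\to\eta_n(f)\qquad\text{in probability.}
\end{equation}

\section{Fluctuation properties}\label{fluct}

The next proposition is the main step in the proof of Theorem~\ref{clt}.

\begin{prop}\label{key}
For every $n\ge0$ and $F\in\Ba(E_{[0,n]})$,
\[
\lim_{N\to\infty}\EE\Big(\gamma_n^N(1)\,\mu_n^N\big(|\Ma_n^NF-\Ma_nF|\big)\Big)=0.
\]
\end{prop}

\begin{proof}
The case $n=0$ is trivial, so let $n\ge1$. Both $\Ma_n^N$ and $\Ma_n$ leave
functions of $x_n$ unchanged. Subtracting $\Ma_n(F)(x_n)$ from $F$, we may
therefore assume that $\Ma_nF=0$. By \eqref{bayesE}, $\Gamma_{n-1}(F^y)=0$ for
$\lambda_n$-almost every $y$. Taking absolute values in \eqref{bayesN},
\[
\EE\Big(\gamma_n^N(1)\,\mu_n^N\big(|\Ma_n^NF|\big)\Big)
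=\int\lambda_n(dy)\;\EE\big|\Gamma^N_{n-1}(F^y)\big|.
\]
By Lemma~\ref{L1}, the integrand is at most $\Gamma_{n-1}(|F^y|)$, whose integral
is $\Gamma_n(|F|)<\infty$. By the same lemma it tends to $0$ for almost every $y$.
Dominated convergence concludes the proof.
\end{proof}

\begin{lem}\label{local}
Under $(K)$, for any deterministic functions $f_p\in\Ba(E_p)$, the vector
$(V_p^N(f_p))_{0\le p\le n}$ converges in law to $(V_p(f_p))_{0\le p\le n}$.
\end{lem}

\begin{proof}
Let $s_j^2$ be the variance of $f_p(\xi_p^j)$ given $\Fa^N_{p-1}$. By Taylor's
formula, the $j$-th centered term of $V_p^N(f_p)$ has conditional characteristic
function $e^{-s_j^2/(2N)}+O(N^{-3/2})$ at the point $1$, with a constant depending
only on $\|f_p\|$. Multiplying these numbers, which have modulus at most $1$, gives
\[
\EE\big(e^{iV_p^N(f_p)}\mid\Fa^N_{p-1}\big)
=\exp\Big(-\frac1{2N}\sum_{j=1}^Ns_j^2\Big)+O(N^{-1/2}).
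\]
The average $N^{-1}\sum_js_j^2$ equals $\sigma_0^2(f_0)$ if $p=0$. If $p\ge1$ it
equals $\mu_p^N(f_p^2)-\eta^N_{p-1}((K_{p,\eta^N_{p-1}}f_p)^2)$, which tends to
$\sigma_p^2(f_p)$ in probability by $(K)$ and \eqref{lln}. So the conditional
expectation above tends to the constant $e^{-\sigma_p^2(f_p)/2}$ in $\LL_1$.
Conditioning successively on $\Fa^N_{n-1},\dots,\Fa^N_{0}$, we obtain
\[
\EE\exp\Big(i\sum_{p=0}^nV_p^N(f_p)\Big)\longrightarrow
\prod_{p=0}^ne^{-\sigma_p^2(f_p)/2}.
\]
Replace each $f_p$ by $t_pf_p$ and apply L\'evy's continuity theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clt}]
Put $\Delta_p=D^N_{p,n}F-D_{p,n}F=(\Ma_p^N-\Ma_p)(\Qa_{p,n}F)$, so that
$\|\Delta_p\|\le2\|F\|$. By \eqref{sampling} and Proposition~\ref{key}, applied at
time $p$ to the deterministic function $\Qa_{p,n}F$,
\[
\EE\Big(\big[\gamma_p^N(1)\,V_p^N(\Delta_p)\big]^2\Big)
\le2\|F\|\;\EE\big(\gamma_p^N(1)\,\mu_p^N(|\Delta_p|)\big)\longrightarrow0.
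\]
Also $\gamma_p^N(1)\to\gamma_p(1)$ in probability, and $V_p^N(D_{p,n}F)$ is bounded
in $\LL_2$. Hence \eqref{mart} gives
\[
W_n^{\Gamma,N}(F)=\sum_{p=0}^n\gamma_p(1)\,V_p^N(D_{p,n}F)+o_\PP(1).
\]
Since $\gamma_n^N(1)\to\gamma_n(1)=\gamma_p(1)\,\eta_p(g_{p,n})>0$, it follows that
\[
W_n^{\QQ,N}(F)=\frac{W_n^{\Gamma,N}(F-\QQ_n(F))}{\gamma_n^N(1)}
=\sum_{p=0}^nV_p^N\big(G_{p,n}\,P_{p,n}(F-\QQ_n(F))\big)+o_\PP(1).
\]
Any finite linear combination of values of the two fields is thus of the form
$\sum_pV_p^N(f_p)+o_\PP(1)$ with deterministic bounded functions $f_p$.
Lemma~\ref{local} and the Cram\'er-Wold device complete the proof.
\end{proof}

\section{Non asymptotic estimates}\label{nonasymp}

Both \eqref{Lrbound} and \eqref{additive} come from the following inequality.

\begin{lem}\label{BG}
Let $g>0$ satisfy $b=\sup g/\inf g<\infty$, let $f$ be bounded, and let $\mu$ be a
probability measure. Put $u=g\,(f-\Psi_g(\mu)(f))/\inf g$. Then
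$\osc(u)\le b\,\osc(f)$, and for every probability measure $\nu$,
\[
|\Psi_g(\nu)(f)-\Psi_g(\mu)(f)|\le|\nu(u)-\mu(u)|.
\]
\end{lem}

\begin{proof}
The number $c=\Psi_g(\mu)(f)$ lies between $\inf f$ and $\sup f$, so
$b\,(\inf f-c)\le u\le b\,(\sup f-c)$. Moreover $\mu(u)=0$ and
$\Psi_g(\nu)(f)-c=\nu(u)\,\inf g/\nu(g)$, where $\inf g/\nu(g)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lr}]
The ratios $A_p(F)/A_p(1)$ run from $\QQ_n(F)$ at $p=-1$ to $\QQ_n^N(F)$ at $p=n$.
By \eqref{A}, their increments are
\[
\frac{A_p(F)}{A_p(1)}-\frac{A_{p-1}(F)}{A_{p-1}(1)}
=\Psi_{g_{p,n}}(\eta_p^N)(P^N_{p,n}F)-\Psi_{g_{p,n}}(\mu_p^N)(P^N_{p,n}F).
\]
Apply Lemma~\ref{BG} with $\mu=\mu_p^N$ and $\nu=\eta_p^N$. It gives functions
$u_p$, depending only on the particles up to time $p-1$, such that
\begin{equation}\label{tele}
\sqrt N\,\big|[\QQ_n^N-\QQ_n](F)\big|\le\sum_{p=0}^n|V_p^N(u_p)|,\qquad
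\osc(u_p)\le b_{p,n}\,\osc(P^N_{p,n}F).
\end{equation}
By \eqref{sampling} and Chernoff's bound, the conditional probability that
$|V_p^N(u_p)|>t\,\osc(u_p)$ is at most $2e^{-2t^2}$. Integrating this tail gives
$\EE(|V_p^N(u_p)|^r\mid\Fa^N_{p-1})\le a_r^r\,\osc(u_p)^r$ for every configuration
of the past particles. Minkowski's inequality now yields \eqref{Lrbound}.

If $\|F\|\le1$, then $\osc(P^N_{p,n}F)\le2\beta(P^N_{p,n})$ by the definition of
$\beta$. The kernel $P^N_{p,n}$ leaves functions of $x_p$ unchanged. So
$\beta(P^N_{p,n})=1$, unless all measurable functions on $E_p$ are constant, in
which case $\beta(P^N_{p,n})=0$. In either case it is not random.

Finally, let $F=\sum_qf_q$ be additive. The definition of $P^N_{p,n}$ gives
\[
P^N_{p,n}(f_q)(x)=
\begin{cases}
M_{p,\eta^N_{p-1}}\cdots M_{q+1,\eta^N_q}(f_q)(x)&\text{if }q<p,\\[2pt]
\Psi_{g_{q,n}}\big(S_{p,q}(x,\cdot)\big)(f_q)&\text{if }q\ge p.
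\end{cases}
\]
In the first case the oscillation is at most the Dobrushin coefficient of the
product. In the second, Lemma~\ref{BG} with $\mu=S_{p,q}(x,\cdot)$ and
$\nu=S_{p,q}(x',\cdot)$ bounds the difference of the values at $x$ and $x'$ by
$\osc(S_{p,q}u)\le b_{q,n}\,\beta(S_{p,q})$. Summing over $q$ proves
\eqref{additive}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{uniform}]
Integrating $H_n(x,y)\ge\alpha H_n(x,y')$ in $y$, and then separately in $y'$,
shows that $\alpha\le\lambda_n(E_n)\,H_n\le\alpha^{-1}$. Any two values of $H_n$
are thus within a factor $\alpha^{-2}$ of each other, and
$g_{p,n}=G_p\,M_{p+1}(g_{p+1,n})$ gives $b_{p,n}\le\delta\alpha^{-2}$. Next,
$S_{p,q}=R_{p+1}\cdots R_q$ with the Markov kernels
\[
R_k(x,dy)=\frac{Q_k(x,dy)\,g_{k,q}(y)}{g_{k-1,q}(x)}
\ \propto\ H_k(x,y)\,g_{k,q}(y)\,\lambda_k(dy).
\]
Each $R_k$, and each backward kernel \eqref{back}, reweights a fixed probability
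measure by a section of some $H_k$. It therefore dominates $\alpha^2$ times that
measure, and its Dobrushin coefficient is at most $1-\alpha^2$. Since $\beta$ is
submultiplicative, the right side of \eqref{additive} is at most
$\alpha^{-2}+\delta\alpha^{-4}\le2\delta\alpha^{-4}$. The moment bound follows from
\eqref{Lrbound}.

For $F=\overline F_n$ we have just shown that $\osc(u_p)\le\kappa/(n+1)$ in
\eqref{tele}. Let $Y$ be the left side of the first inequality in \eqref{tele}.
By convexity and \eqref{sampling}, for $t\ge0$,
\[
\EE(e^{tY})\le\frac1{n+1}\sum_{p=0}^n\EE\big(e^{t(n+1)|V_p^N(u_p)|}\big)
\le2e^{t^2\kappa^2/8}.
\]
Hence $\PP(Y\ge s)\le2e^{-2s^2/\kappa^2}$ for $s\ge0$. Take
$s=\kappa+\sqrt N\epsilon$ and use $2e^{-2}\le1$.
\end{proof}

\end{document}
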